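\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm,centering]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\spinc}{\operatorname{spin}^c}

\begin{document}

\title{A short solution of the algebraic Montgomery--Yang problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Koll\'ar's conjecture, recently established by Jo, Park and Park, that a rational homology projective plane with four or more quotient singularities cannot have a simply-connected smooth locus. The non-cyclic case is an earlier theorem of Hwang and Keum. In the cyclic case, we replace the single characteristic vector of Jo, Park and Park by a family of them, with one independent parameter for each singular point. Donaldson's diagonalization theorem and an elementary argument then show that there are at most three parameters. This argument needs neither the orbifold Bogomolov--Miyaoka--Yau inequality nor a list of singularity types.
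\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a normal complex projective surface with quotient singularities, and let $S^0$ be its smooth locus. One calls $S$ a \emph{rational homology projective plane} if it has the Betti numbers of $\mathbb{CP}^2$. These surfaces are algebraic counterparts of the orbit spaces of pseudo-free circle actions on the $5$-sphere. The Montgomery--Yang problem, in the form given by Fintushel and Stern \cite{FS}, predicts that such an action has no more than three non-free orbits. Koll\'ar \cite[Conjecture 30]{Kollar} proposed the following algebraic version, whose proof was completed by Jo, Park and Park \cite{JPP}.

\begin{theorem}[Algebraic Montgomery--Yang problem]\label{thm:aMY}
A rational homology projective plane $S$ with quotient singularities and $\pi_1(S^0)=1$ has at most three singular points.
\end{theorem}

The purpose of this paper is to give a simpler proof. As in \cite{JPP}, we take the non-cyclic case from the work of Hwang and Keum.

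\begin{theorem}[{\cite[Theorem 1.4 of the arXiv version]{HK11}}]\label{thm:HK}
If a rational homology projective plane $S$ with quotient singularities has $\pi_1(S^0)=1$ and at least one non-cyclic singular point, then it has at most three singular points.
\end{theorem}

Theorem \ref{thm:aMY} follows at once from Theorem \ref{thm:HK} and the next statement, which is the part of the problem that stayed open until \cite{JPP}.

\begin{theorem}\label{thm:cyclic}
If all singularities of a rational homology projective plane $S$ are cyclic quotient singularities and $H_1(S^0;\Z)=0$, then $S$ has at most three singular points.
\end{theorem}

Let us recall how Theorem \ref{thm:cyclic} was first obtained. The orbifold Bogomolov--Miyaoka--Yau (BMY) inequality shows that a counterexample has four singular points, of orders $(2,3,5,m)$, $(2,3,7,m)$ or $(2,3,11,13)$. Hwang and Keum \cite{HK13,HK14} reduced the problem to rational surfaces with ample canonical divisor, and the last two families were excluded in \cite{JPP0}. For the first family, Jo, Park and Park \cite{JPP} cap off $S^0$ to a closed definite $4$-manifold and extend the canonical $\spinc$ structure over it. Using Dedekind sums, $d$-invariants and the Ozsv\'ath--Szab\'o labeling of $\spinc$ structures on lens spaces, they show that its first Chern class is $(3,1,\dots,1)$ in a diagonalizing basis. They then apply the BMY inequality again and eliminate ten configurations of lattice vectors, several of which split further.

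We keep their central idea, that the canonical class becomes the vector $(3,1,\dots,1)$ on a definite $4$-manifold. Our observation is that there are several equally good extensions of the $\spinc$ structure over each cap, and that these can be chosen independently. This gives the following constraint, in which $\Z^N$ carries the Euclidean inner product.

\begin{theorem}\label{thm:lattice}
Let $S$ satisfy the hypotheses of Theorem \ref{thm:cyclic}, and let $p_1,\dots,p_n$ be the orders of its singular points. Then there are an integer $N$, a vector $\mathbf K\in\Z^N$ and finite sets $\Delta_1,\dots,\Delta_n\subset\Z^N$, each containing $0$ and at least one other point, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} For every $x=(x_1,\dots,x_n)\in\Delta_1\times\dots\times\Delta_n$, the vector
\[
c(x)=\mathbf K+2(x_1+\dots+x_n)
\]
has one coordinate equal to $\pm3$, and all its other coordinates are $\pm1$.
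\item\label{b} The sets $\Delta_i$ are mutually orthogonal. Together they span a hyperplane $h^\perp\subset\Q^N$, and no coordinate of $h$ is zero.
\item\label{c} Any three distinct points of $\Delta_i$ can be named $y,y',y''$ so that $(y'-y)\cdot(y''-y)=1$.
\item\label{d} If $\Delta_i=\{0,v\}$, then $v^2=p_i$.
\end{enumerate}
\end{theorem}

The proof is a cut-and-paste argument. Each exceptional chain of the minimal resolution of $S$ also occurs in a blow-up of the $4$-sphere, and we use its complement there as the cap. The $\spinc$ structures are then compared on a simply-connected neighborhood of the chain, so no computation on a lens space is needed.

The orders $p_i$ are pairwise coprime (Lemma \ref{lem:topology}). Theorem \ref{thm:cyclic} is therefore a consequence of Theorem \ref{thm:lattice} and the following elementary fact.

\begin{theorem}\label{thm:comb}
If there are data as in Theorem \ref{thm:lattice} for pairwise coprime integers $p_1,\dots,p_n\geq2$, then $n\leq3$.
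\end{theorem}

Apart from textbook material, the proof of Theorem \ref{thm:cyclic} uses only Donaldson's theorem. No result of \cite{HK13,HK14,JPP0,JPP} is used, and the BMY inequality enters Theorem \ref{thm:aMY} only through Theorem \ref{thm:HK}.

\begin{remark}
Two further ingredients have well-known antecedents. The blow-ups in Section \ref{sec:lens} are the usual presentation of a cyclic quotient singularity as a sandwiched singularity \cite{Spivakovsky}, and complements of plumbings serve as definite fillings in \cite{OS}, among other places. Using many short characteristic vectors of $\Z^N$ at once is in the spirit of Greene's changemaker argument \cite{Greene}.
\end{remark}

\begin{remark}
Jo and Park \cite{JP} use a symplectic variant of the constraint of \cite{JPP} to study rational double points, and they ask whether Theorem \ref{thm:aMY} holds for symplectic orbifolds \cite[Question 1.9]{JP}. Our proof gives a positive answer when all the singularities are cyclic; see Remark \ref{rmk:symplectic}.
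\end{remark}

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects the standard facts that we need. Section \ref{sec:lens} constructs the caps, and Section \ref{sec:planes} describes the topology of the minimal resolution. Theorem \ref{thm:lattice} is proved in Section \ref{sec:lattice}. Theorem \ref{thm:comb} is proved in Section \ref{sec:comb}, which can be read independently of Sections \ref{sec:prelim}--\ref{sec:lattice}.

\section{Spin$^c$ structures and definite lattices}\label{sec:prelim}

All $4$-manifolds below are smooth, compact, connected and oriented, and $-M$ is $M$ with the opposite orientation. Coefficients are in $\Z$ unless indicated. For closed $M$ we identify $H^2(M)$ with $H_2(M)$ by Poincar\'e duality.

Suppose that a closed $4$-manifold $M$ is cut along rational homology spheres into pieces $M_k$. By the Mayer--Vietoris sequence, $H_2(M;\Q)$ is the orthogonal sum of the spaces $H_2(M_k;\Q)$. The component of a class in $H_2(M_k;\Q)$ is determined by its pairings with $H_2(M_k)$, hence by its restriction to $M_k$ as a cohomology class.

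We use the following properties of $\spinc$ structures; see \cite{GS} for background.
\begin{itemize}
\item The first Chern class of a $\spinc$ structure is characteristic. On a closed simply-connected $4$-manifold, every characteristic class arises in this way.
\item If $H^2(M)$ is torsion-free, a $\spinc$ structure on $M$ is determined by its first Chern class.
\item A $\spinc$ structure on $M$ can be viewed as one on $-M$, with the same first Chern class in $H^2(M)$. This is compatible with restriction to the boundary.
\item If $\spinc$ structures on the pieces of $M$ agree on the common boundaries, they are the restrictions of a $\spinc$ structure on $M$.
\item The canonical class $K_M$ of a closed almost complex $4$-manifold is the first Chern class of a $\spinc$ structure, and $K_M^2=2e(M)+3\sigma(M)$.
\end{itemize}

The one deep result that we need holds with no hypothesis on the fundamental group.

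\begin{theorem}[Donaldson \cite{Donaldson}]\label{thm:Donaldson}
If a closed $4$-manifold $W$ has positive definite intersection form, then $H_2(W)/\mathrm{torsion}$ is isometric to $\Z^{b_2(W)}$.
\end{theorem}

\section{Definite fillings of lens spaces}\label{sec:lens}

The minimal resolution of a singularity of type $\frac1p(1,q)$ contains a chain of spheres $C_1,\dots,C_\ell$ with $C_j^2=-b_j\leq-2$, where $p/q=[b_1,\dots,b_\ell]$ is the Hirzebruch--Jung continued fraction. A regular neighborhood of the chain is the linear plumbing $P$ with these weights. It is simply-connected and negative definite, and $\partial P$ is a lens space with $H_1(\partial P)\cong\Z/p$.

We reproduce this chain in a blow-up of the $4$-sphere, working in a complex coordinate chart. Blow up one point, and call the exceptional curve $C_1$. For $j=1,\dots,\ell$ in turn, blow up $b_j-1$ distinct points of $C_j$ that lie on no other exceptional curve; if $j<\ell$, let $C_{j+1}$ be one of the new curves. The result is $Z=\#_{\ell+s}\overline{\mathbb{CP}}{}^2$, where
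\[
s=1+\sum_{j=1}^\ell(b_j-2)\geq1.
\]
The strict transforms of the $C_j$, denoted by the same letters, form the required chain. Thus $P\subset Z$, and we put
\[
V=-(Z\setminus\operatorname{int}P),\qquad\text{so that}\quad\partial V=\partial P\ \text{ as oriented manifolds}.
\]

The total transforms of the exceptional curves form an orthogonal basis of $H_2(Z)$, and each has square $-1$. Write $E_1,\dots,E_\ell$ for those coming from $C_1,\dots,C_\ell$, and $F_1,\dots,F_s$ for the others. Let $d_m$ be the index such that $F_m$ comes from a point of $C_{d_m}$, and number the $F_m$ so that $d_1\leq\dots\leq d_s$. With $E_{\ell+1}=0$, we have
\begin{equation}\label{eq:C}
C_j=E_j-E_{j+1}-\sum_{d_m=j}F_m.
\end{equation}
Define $\kappa=\sum_jE_j+\sum_mF_m$, and let $\Delta=\{v_0,v_1,\dots,v_s\}$, where
\[
v_0=0,\qquad v_m=E_1+\dots+E_{d_m}+F_m\quad(1\leq m\leq s).
\]

\begin{proposition}\label{prop:cap}
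The following hold, with products taken in $Z$ in \textup{(1)}, and in $V$ in \textup{(2)--(4)}.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For each $v\in\Delta$, the class $\kappa-2v$ is characteristic, has square $-(\ell+s)$, and satisfies $(\kappa-2v)\cdot C_j=b_j-2$ for all $j$.
\item The lattice $H_2(V)$ is positive definite of rank $s$ and has no vector of square $1$. It contains $\Delta$, and $\Delta$ spans $H_2(V;\Q)$.
\item If $0\leq m'<m<m''\leq s$, then $(v_{m'}-v_m)\cdot(v_{m''}-v_m)=1$.
\item If $s=1$, then $v_1^2=p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) All coefficients of $\kappa-2v$ are $\pm1$. By \eqref{eq:C}, $\kappa\cdot C_j=b_j-2$ and $v\cdot C_j=0$.

(2) We have $H_3(Z,V)\cong H^1(P)=0$ and $H_2(Z,V)\cong H^2(P)\cong\operatorname{Hom}(H_2(P),\Z)$. The exact sequence of the pair therefore identifies $H_2(V)$ with the orthogonal complement of $C_1,\dots,C_\ell$ in $H_2(Z)$, with the sign of the form reversed. This complement has rank $s$ and contains the independent vectors $v_1,\dots,v_s$. The only classes of square $-1$ in $Z$ are $\pm E_j$ and $\pm F_m$, and by \eqref{eq:C} none of them lies in the complement.

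(3) In $V$ we have $v_m^2=d_m+1$ and $v_m\cdot v_{m''}=d_m$, whereas $v_{m'}\cdot v_m=v_{m'}\cdot v_{m''}$.

(4) If $s=1$, then every $b_j$ is $2$ and $d_1=\ell$. Hence $p=\ell+1=v_1^2$.
\end{proof}

\section{Rational homology projective planes with cyclic singularities}\label{sec:planes}

Let $S$ be as in Theorem \ref{thm:lattice}, and let $Y$ be its minimal resolution. Choose disjoint plumbing neighborhoods $P_1,\dots,P_n\subset Y$ of the exceptional chains, and let $\ell_i$ be the length of the $i$-th chain. The manifold
\[
X=Y\setminus\bigcup_i\operatorname{int}P_i
\]
is homotopy equivalent to $S^0$, so $H_1(X)=0$. The next lemma is well known.

\begin{lemma}\label{lem:topology}
The intersection form of $X$ is positive definite of rank one, and $H_2(X,\partial X)\cong\Z$. The orders $p_1,\dots,p_n$ are pairwise coprime, and $K_Y^2=9-\sum_i\ell_i$.
\end{lemma}

\begin{proof}
The surface $S$ is obtained from $X$ by coning off lens spaces, so $b_2(X)=b_2(S)=1$. The $P_i$ are negative definite and $Y$ has a class of positive square, so $X$ is positive definite. As $H_1(X)=0$, we get $H_2(X,\partial X)\cong H^2(X)\cong\Z$, and this group maps onto $H_1(\partial X)=\bigoplus_i\Z/p_i$. The latter group is thus cyclic, which means that the $p_i$ are pairwise coprime. Finally, $b_1(Y)=0$, so $e(Y)=3+\sum_i\ell_i$ and $\sigma(Y)=1-\sum_i\ell_i$. Now use $K_Y^2=2e(Y)+3\sigma(Y)$.
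\end{proof}

\section{Proof of Theorem \ref{thm:lattice}}\label{sec:lattice}

Apply Section \ref{sec:lens} to each $P_i$, obtaining $Z_i$, $V_i$, $s_i$, $\kappa_i$ and $\Delta_i$. Replacing each $P_i\subset Y$ by $V_i$ gives a closed $4$-manifold
\[
W=X\cup V_1\cup\dots\cup V_n.
\]
It is positive definite, with $b_2(W)=N:=1+\sum_is_i$. By Theorem \ref{thm:Donaldson} we may identify $H_2(W)/\mathrm{torsion}$ with $\Z^N$. This lattice contains the orthogonal sum $L=\bigoplus_iH_2(V_i)$, and hence the sets $\Delta_i$. Properties \ref{c} and \ref{d} are parts (3) and (4) of Proposition \ref{prop:cap}.

We next prove \ref{b}. The sets $\Delta_i$ span $L\otimes\Q$, which is a hyperplane $h^\perp$. The cokernel of $L\to H_2(W)$ embeds in $H_2(W,\bigcup_iV_i)\cong H_2(X,\partial X)\cong\Z$. It is therefore torsion-free, and $L=h^\perp\cap\Z^N$. If a coordinate $h_t$ were zero, the standard basis vector $e_t$ would lie in $L$. But $L$ has no vector of square $1$, by Proposition \ref{prop:cap}(2).

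It remains to prove \ref{a}. Fix a $\spinc$ structure $\mathfrak s$ on $Y$ with $c_1(\mathfrak s)=K_Y$. Given $x=(x_1,\dots,x_n)$, let $\mathfrak s_i$ be the $\spinc$ structure on $Z_i$ with $c_1(\mathfrak s_i)=\kappa_i-2x_i$. By the adjunction formula and Proposition \ref{prop:cap}(1), these two Chern classes take the same value on each sphere of the $i$-th chain. Since $P_i$ is simply-connected, $\mathfrak s$ and $\mathfrak s_i$ agree on $P_i$, and in particular on $\partial P_i$. So $\mathfrak s|_X$ and the $\mathfrak s_i|_{V_i}$ glue to a $\spinc$ structure on $W$. Let $c(x)\in\Z^N$ be its first Chern class modulo torsion.

To compute $c(x)$, decompose the classes $K_Y$ and $\kappa_i$ as
\[
K_Y=k_X+\sum_ik_i,\qquad\kappa_i=k_i+w_i,
\]
with $k_X\in H_2(X;\Q)$, $k_i\in H_2(P_i;\Q)$ and $w_i\in H_2(V_i;\Q)$. The same $k_i$ occurs in both formulas, because $K_Y$ and $\kappa_i$ agree on $P_i$. Reversing the orientation changes the sign of Poincar\'e duality, so
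\[
c(x)=k_X-\sum_i(w_i-2x_i)=\mathbf K+2(x_1+\dots+x_n),\qquad\text{where }\mathbf K:=c(0,\dots,0).
\]
Proposition \ref{prop:cap}(1) gives $k_i^2-(w_i-2x_i)^2=-(\ell_i+s_i)$, the second square being taken in $V_i$. With Lemma \ref{lem:topology}, we obtain
\[
c(x)^2=k_X^2+\sum_i(k_i^2+\ell_i+s_i)=K_Y^2+\sum_i(\ell_i+s_i)=9+\sum_is_i=N+8.
\]
Since $c(x)$ is characteristic, its $N$ coordinates are odd. Their squares add up to $N+8$, so one coordinate is $\pm3$ and the rest are $\pm1$. This proves Theorem \ref{thm:lattice}. \qed

\begin{remark}\label{rmk:symplectic}
We used the projectivity of $Y$ only to obtain a class of positive square and an almost complex structure for which the exceptional spheres satisfy the adjunction formula. The minimal resolution of a closed symplectic $4$-orbifold with isolated singularities has both; see \cite[Section 2.2]{JP}. Hence Theorems \ref{thm:lattice} and \ref{thm:cyclic} hold, with the same proofs, for every such orbifold with the Betti numbers of $\mathbb{CP}^2$, cyclic local groups, and a smooth locus with $H_1=0$.
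\end{remark}

\begin{example}
Data with $n=3$ do exist. For $(p_1,p_2,p_3)=(2,3,5)$, the lattice embedding for $\mathbb{CP}(2,3,5)$ in \cite[Section 5]{JPP} leads to $\mathbf K=(3,1,1,1,1)$, $h=(3,-2,-2,3,2)$ and
\[
\Delta_1=\{0,\ e_4-e_1\},\quad\Delta_2=\{0,\ -e_2-e_5,\ -e_3-e_5\},\quad\Delta_3=\{0,\ e_5-e_1-e_2-e_3-e_4\}.
\]
The entry $\pm3$ of $c(x)$ is in position $1$ or $4$ if $x_3=0$, and in position $2$, $3$ or $5$ otherwise.
\end{example}

\section{Proof of Theorem \ref{thm:comb}}\label{sec:comb}

Assume that we are given data satisfying \ref{a}--\ref{d} with $n\geq4$. We will reach a contradiction.

\subsection{Setup and basic observations}
We view the \emph{coordinates} $c_1,\dots,c_N$ of $c(x)$ as functions of the variables $x_1,\dots,x_n$. By \ref{a}, wherever one coordinate equals $\pm3$, all the others equal $\pm1$. Call a coordinate \emph{private} if it depends on exactly one variable, and \emph{shared} if it depends on at least two. Let
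\[
U_i=\{t: c_t\text{ depends on }x_i\}=\{t: e_t\text{ is not orthogonal to }\Delta_i\}.
\]
This set is nonempty, and every vector of $\Delta_i$ is supported on it. A \emph{sign} on $\Delta_i$ is a surjective function $\Delta_i\to\{\pm1\}$, regarded as a function of $x_i$.

Each coordinate is a constant plus a sum of even-valued functions of one variable. Define the \emph{width} of a function to be its maximum minus its minimum. On any product of nonempty subsets of the $\Delta_i$, the width of a coordinate is the sum of the widths of these summands. It is at most $6$, by \ref{a}. Consequently:
\begin{itemize}
\item a shared coordinate has width at least $4$, so it equals $\pm3$ somewhere;
\item a coordinate depends on at most three variables, and if it depends on three, it is a sum of three signs.
\end{itemize}

\begin{lemma}\label{lem:private}
Every variable occurs in a shared coordinate. At most one variable occurs in a private coordinate.
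\end{lemma}

\begin{proof}
If $x_i$ occurs in no shared coordinate, then $U_i$ is disjoint from the other $U_j$. The vector $\sum_{t\in U_i}h_te_t$ is then orthogonal to all of $\Delta_1,\dots,\Delta_n$. It has both zero and nonzero entries, so it is not a multiple of $h$. This contradicts \ref{b}.

If $c_t$ depends only on $x_i$, then $e_t$ lies in the span of $h$ and $\Delta_i$. If also $c_{t'}$ depends only on $x_j$, with $j\neq i$, then $0=e_t\cdot e_{t'}=h_th_{t'}/h^2$. This again contradicts \ref{b}.
\end{proof}

\subsection{The case where no coordinate depends on three variables}
Form a graph on $\{1,\dots,n\}$ by joining $i$ and $j$ when some coordinate depends on both $x_i$ and $x_j$. Any two edges meet, since shared coordinates in disjoint sets of variables could be made $\pm3$ simultaneously. So the edges form a triangle or have a common vertex. By Lemma \ref{lem:private} they cover all $n\geq4$ vertices, and hence have a common vertex, say $n$. Thus $U_1,U_2,U_3$ are disjoint, and for $i\leq3$ the coordinates in $U_i$ involve no variables except $x_i$ and $x_n$.

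For $i=1,2,3$, choose a shared coordinate in $U_i$ and a point at which it equals $\pm3$. Let $y_i\in\Delta_n$ be the value of $x_n$ at that point. Then
\begin{equation}\label{eq:slice}
c_t(x)=\pm1\qquad\text{whenever }x_n=y_i\text{ and }t\notin U_i,
\end{equation}
because we can make the chosen coordinate $\pm3$ by changing $x_i$ alone, and this does not affect $c_t$.

Let $\{i,j,k\}=\{1,2,3\}$ and $t\in U_i$. Setting $x_n=y_j$ or $x_n=y_k$ in $c_t$ gives two functions of $x_i$ that differ by a constant. By \eqref{eq:slice} both are signs, so they are equal. Therefore
\begin{equation}\label{eq:agree}
\text{$y_j$ and $y_k$ have the same entries on $U_i$.}
\end{equation}
We now estimate $(y_j-y_i)\cdot(y_k-y_i)$ entry by entry.
\begin{itemize}
\item The entries in $U_j\cup U_k$ contribute $0$, by \eqref{eq:agree} with the indices permuted.
\item If $t\notin U_1\cup U_2\cup U_3$, then by \eqref{eq:slice} the $t$-th entries of $y_1,y_2,y_3$ take at most two values. So the contribution of $t$ is nonnegative.
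\item By \eqref{eq:agree}, the entries in $U_i$ contribute $\delta^2$, where $\delta$ is the part of $y_j-y_i$ supported on $U_i$. We have $\delta\neq0$, since a coordinate in $U_i$ reaches $\pm3$ when $x_n=y_i$ but not when $x_n=y_j$. Also, $\delta$ is orthogonal to $\Delta_i$, since $y_j-y_i$ is. No $e_t$ with $t\in U_i$ has this property, so $\delta^2\geq2$.
\end{itemize}
Hence $(y_j-y_i)\cdot(y_k-y_i)\geq2$ for every ordering $i,j,k$ of $1,2,3$. The points $y_1,y_2,y_3\in\Delta_n$ are therefore distinct and violate \ref{c}.

\subsection{The case where some coordinate depends on three variables}
After renumbering, there is a coordinate
\[
f=\alpha_1+\alpha_2+\alpha_3,
\]
where $\alpha_i$ is a sign on $\Delta_i$.

\begin{lemma}\label{lem:triple}
Let $u$ be a shared coordinate that depends on some $x_k$ with $k>3$. Then $u=\alpha_i-\alpha_j+\beta$ for distinct $i,j\in\{1,2,3\}$ and a sign $\beta$ on $\Delta_k$.
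\end{lemma}

\begin{proof}
On each of the two product sets $\{\alpha_1=\alpha_2=\alpha_3=1\}$ and $\{\alpha_1=\alpha_2=\alpha_3=-1\}$ we have $f=\pm3$, and hence $u=\pm1$. The variable $x_k$ is unrestricted there and already contributes at least $2$ to the width of $u$. So it contributes exactly $2$, and every other summand of $u$ is constant on each of the two sets. It follows that
\[
u=\beta+\lambda_0+\lambda_1\alpha_1+\lambda_2\alpha_2+\lambda_3\alpha_3
\]
for a sign $\beta$ on $\Delta_k$ and integers $\lambda_i$. Evaluating on the two sets gives $\lambda_0\pm(\lambda_1+\lambda_2+\lambda_3)=0$, so $\lambda_0=\lambda_1+\lambda_2+\lambda_3=0$. The width of $u$ is $2+2\sum_i|\lambda_i|$ and lies between $4$ and $6$. Hence $(\lambda_1,\lambda_2,\lambda_3)$ is a permutation of $(1,-1,0)$.
\end{proof}

By Lemma \ref{lem:private}, some shared coordinate $g$ depends on $x_4$. After permuting the indices $1,2,3$, Lemma \ref{lem:triple} gives
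\[
g=\alpha_1-\alpha_2+\alpha_4
\]
for a sign $\alpha_4$ on $\Delta_4$. The roles of $f$ and $g$ are exchanged if we replace $\alpha_2$ by $-\alpha_2$ and swap the indices $3$ and $4$.

\begin{claim}
Every shared coordinate has the form $\pm\alpha_i\pm\alpha_j\pm\alpha_k$ with distinct $i,j,k\in\{1,2,3,4\}$.
\end{claim}

\begin{proof}
Let $u$ be a shared coordinate other than $f$ and $g$. Start at a point where $u=\pm3$, and change $x_3$ and $x_4$ so that $\alpha_3=\alpha_4=\alpha_1$. Now $f$ or $g$ equals $\pm3$, so $u$ has changed. Thus $u$ depends on $x_3$ or $x_4$, and by symmetry we may assume that it depends on $x_4$. By Lemma \ref{lem:triple}, $u=\alpha_i-\alpha_j+\beta$ with $i,j\leq3$ and $\beta$ a sign on $\Delta_4$. We must show that $\beta=\pm\alpha_4$.

If $3\in\{i,j\}$, then Lemma \ref{lem:triple}, applied with $g$ in place of $f$, shows that $u$ depends on $x_4$ only through $\alpha_4$, as required. Otherwise $\varepsilon u=\alpha_1-\alpha_2+\varepsilon\beta$ for some $\varepsilon\in\{\pm1\}$. Since $u$ and $g$ never equal $\pm3$ together, $\varepsilon\beta$ and $\alpha_4$ agree at no point of $\Delta_4$. So $\varepsilon\beta=-\alpha_4$.
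\end{proof}

All sixteen values of $(\alpha_1,\dots,\alpha_4)$ occur, and by the claim each shared coordinate equals $\pm3$ for four of them. By \ref{a}, there are thus at most four shared coordinates.

By Lemma \ref{lem:private}, at least three of the variables $x_1,\dots,x_4$ occur in no private coordinate. Let $x_i$ be one of them. Then $c(x)$ depends on $x_i$ only through $\alpha_i$, so $\Delta_i$ has just two points, $0$ and $v$. Moving $x_i$ from $0$ to $v$ adds $2v$ to $c(x)$, and it changes at most four coordinates, each by $\pm2$. By \ref{d}, $p_i=v^2\leq4$.

We have found three pairwise coprime integers in $\{2,3,4\}$, which is impossible. This proves Theorem \ref{thm:comb}, and with it Theorems \ref{thm:cyclic} and \ref{thm:aMY}. \qed

\begin{thebibliography}{99}

\bibitem{Donaldson} S. K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and $4$-manifold topology}, J. Differential Geom. \textbf{26} (1987), 397--428.

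\bibitem{FS} R. Fintushel and R. J. Stern, \emph{$O(2)$ actions on the $5$-sphere}, Invent. Math. \textbf{87} (1987), 457--476.

\bibitem{GS} R. E. Gompf and A. I. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Graduate Studies in Mathematics 20, Amer. Math. Soc., 1999.

\bibitem{Greene} J. E. Greene, \emph{The lens space realization problem}, Ann. of Math. (2) \textbf{177} (2013), 449--511.

\bibitem{HK11} D. Hwang and J. Keum, \emph{Algebraic Montgomery--Yang problem: the noncyclic case}, Math. Ann. \textbf{350} (2011), 721--754; arXiv:0904.2975.

\bibitem{HK13} D. Hwang and J. Keum, \emph{Algebraic Montgomery--Yang problem: the nonrational surface case}, Michigan Math. J. \textbf{62} (2013), 3--37.

\bibitem{HK14} D. Hwang and J. Keum, \emph{Algebraic Montgomery--Yang problem: the log del Pezzo surface case}, J. Math. Soc. Japan \textbf{66} (2014), 1073--1089.

\bibitem{JP} W. Jo and J. Park, \emph{Symplectic $\mathbb{Q}$-homology projective planes with rational double points}, arXiv:2611.36352.

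\bibitem{JPP0} W. Jo, J. Park and K. Park, \emph{Algebraic Montgomery--Yang problem and smooth obstructions}, arXiv:2402.04569.

\bibitem{JPP} W. Jo, J. Park and K. Park, \emph{The algebraic Montgomery--Yang problem}, arXiv:2607.06686.

\bibitem{Kollar} J. Koll\'ar, \emph{Is there a topological Bogomolov--Miyaoka--Yau inequality?}, Pure Appl. Math. Q. \textbf{4} (2008), 203--236.

\bibitem{OS} B. Owens and S. Strle, \emph{Dehn surgeries and negative-definite four-manifolds}, Selecta Math. (N.S.) \textbf{18} (2012), 839--854.

\bibitem{Spivakovsky} M. Spivakovsky, \emph{Sandwiched singularities and desingularization of surfaces by normalized Nash transformations}, Ann. of Math. (2) \textbf{131} (1990), 411--491.

\end{thebibliography}

\end{document}
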